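# A determinant proof of the Arakelov–Milnor–Wood inequality for cyclic Higgs bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the Arakelov–Milnor–Wood inequality of García-Prada and González, for every grading and with arbitrary parameter $\lambda$. The earlier proof passes through regular prehomogeneous subspaces and their relative invariants. We replace that theory by the fact that a generic isomorphism of vector bundles on a curve cannot decrease degree. One computation gives both bounds and extends the upper bound to all gradings with $m=3$. In a separate section we reprove the Cayley correspondence for maximal pairs and show, without analysis, that it is always an isomorphism.

## 1. Statements

### Setting

Let $X$ be a compact Riemann surface of genus $g\ge2$ with canonical bundle $K$. Let $G$ be a connected complex semisimple group whose Lie algebra is graded:
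$$\mathfrak g=\mathfrak g_{1-m}\oplus\dots\oplus\mathfrak g_{m-1},\qquad \mathfrak g_1\neq0,\quad \mathfrak g_{m-1}\ne0 .$$
Let $B$ be the Killing form, $\zeta$ the grading element, and $G_0$ the connected subgroup with Lie algebra $\mathfrak g_0$. We study pairs $(E,\varphi)$, where $E$ is a holomorphic $G_0$-bundle and
$$\varphi=\varphi^++\varphi^-\in H^0\big(E(\mathfrak g_1\oplus\mathfrak g_{1-m})\otimes K\big).$$

**Semistability.** We recall the definition for a reductive subgroup $H\subset G$, an $H$-bundle $E$, and a section $\varphi$ of $E(\mathfrak g)\otimes L$, where $L$ is a line bundle.

Call $s\in\mathfrak h$ *real* if $\operatorname{ad}s$ is diagonalisable on $\mathfrak g$ with real eigenvalues. These are the conjugates of elements of $i\mathfrak k$, where $\mathfrak k$ is the Lie algebra of a maximal compact subgroup of $H$. Let $\mathfrak g^s_{\le a}$ be the sum of the eigenspaces with eigenvalue at most $a$. The stabiliser of this filtration in $H$ is the parabolic subgroup
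$$P_s=\{p\in H: e^{ts}pe^{-ts}\text{ is bounded as }t\to+\infty\}.$$

A reduction $\sigma$ of $E$ to $P_s$ gives subbundles $\mathcal F_a=E_\sigma(\mathfrak g^s_{\le a})$ of $E(\mathfrak g)$. Its degree $\deg E(\sigma,s)$ is the degree of $E_\sigma$ with respect to the character $B(s,\cdot)$ of $\mathfrak p_s$. This degree is linear in the character. Since $B(s,x)=\sum_a a\operatorname{tr}(\operatorname{ad}x\mid\operatorname{gr}_a\mathfrak g)$ for $x\in\mathfrak p_s$, we have
$$\deg E(\sigma,s)=\sum_a a\deg\operatorname{gr}_a\mathcal F. \tag{1}$$

Call $(\sigma,s)$ a *test* if $\varphi$ lies in $\mathcal F_0\otimes L$. For a real central element $\alpha$, the pair is *$\alpha$-semistable* if $\deg E(\sigma,s)\ge B(\alpha,s)$ for every test.

**Toledo invariant and ranks.** Let $c_d$ be the largest squared length of a root occurring in $\mathfrak g_d$. Put $c=c_1$ and $\nu=cB(\zeta,\zeta)$. The *Toledo invariant* $\tau$ is the degree of $E$ with respect to the character $cB(\zeta,\cdot)$.

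The definition of the Toledo rank uses two textbook facts [Kn, Chapter X], valid for $d\ne0$:

* $G_0$ has finitely many orbits in $\mathfrak g_d$.
* Every $e\in\mathfrak g_d$ lies in an $\mathfrak{sl}_2$-triple $(h,e,f)$ with $h\in\mathfrak g_0$ and $f\in\mathfrak g_{-d}$. For $e=0$ we take the zero triple.

A section $\psi$ of $E(\mathfrak g_d)\otimes K$ therefore lies in a single orbit $G_0e$ outside finitely many points. Its *Toledo rank* is $\operatorname{rk}_T\psi=c_d\,B(\zeta/d,h/2)$. Invariance of $B$ and $h=[e,f]$ give
$$B(\zeta,h)=d\,B(e,f)=\tfrac d2B(h,h). \tag{2}$$

For $\psi=\varphi^\pm$ put $r_\pm=\frac c4B(h,h)$. By (2),
$$r_+=\operatorname{rk}_T\varphi^+,\qquad r_-=(c/c_{1-m})\operatorname{rk}_T\varphi^-.$$
In particular $r_-=\operatorname{rk}_T\varphi^-$ if $m=2$ or $\varphi^-=0$.

> **Theorem 1 (Arakelov–Milnor–Wood inequality).** Let $\lambda\in\mathbb R$ and let $(E,\varphi)$ be $\lambda\zeta$-semistable.
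>
> **(a)** $\ \tau\ge-(2g-2)\,r_++\lambda(\nu-r_+)$.
>
> **(b)** If $m\le3$ or $\varphi^-=0$, then $\ \tau\le(m-1)(2g-2)\,r_-+\lambda\big(\nu-(m-1)^2r_-\big)$.

Part (a), together with part (b) for $m=2$ or $\varphi^-=0$, is exactly the main inequality of García-Prada and González [GG, Theorem 3.14].

### Previous proofs

For $m=2$ the Higgs bundle inequality was first proved group by group, for example in [BGG]. Biquard, García-Prada and Rubio [BGR] gave a uniform proof using the Jordan algebra determinant. Biquard, Collier, García-Prada and Toledo [BCGT] proved the case $\varphi^-=0$. They also gave a curvature proof of the coarse bound for polystable pairs with $\varphi^-=0$ and $\lambda=0$.

To my knowledge, the only proof in full generality is that of [GG], which follows [BCGT]. After constructing a parabolic reduction, it:

1. builds a maximal Jacobson–Morozov regular prehomogeneous subspace, using the Malcev–Kostant theorem;
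2. passes to the Levi quotient and projects the Higgs field to that subspace;
3. lifts a multiple of the Toledo character and applies a polynomial relative invariant of known degree, obtained in [BCGT, Proposition 2.8] from Sato–Kimura theory [SK].

### What is new

Our proof needs none of these three steps. Beyond the facts needed to state the theorem, it uses only the representation theory of $\mathfrak{sl}_2$ and degrees of vector bundles. The weights in (1) are exactly those needed to add up the elementary determinant inequalities for the powers of $\operatorname{ad}\varphi^\pm$.

Part (b) for $m=3$ also appears to be new in this generality. For $m=3$ and $\varphi^-\ne0$, [GG, §5] treats only the quaternionic grading. Section 3, which is not needed for Theorem 1, removes the extra hypothesis under which [GG] proves that the Cayley correspondence is surjective.

Several ingredients come from earlier work. The reduction and the element $\zeta-h/2$ are those of [BGR, BCGT], and [BGR] describes the reduction by a weight filtration. The observation that $\varphi^-$ is automatically compatible with this reduction is from [GG]. Determinants of powers of $\operatorname{ad}e$ are familiar in the study of nilpotent orbits (cf. [Gy]), and iterated Higgs fields are a standard tool for Arakelov inequalities (cf. [Pe]).

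## 2. Proof of Theorem 1

Take $(\psi,d)=(\varphi^+,1)$ for (a), and $(\psi,d)=(\varphi^-,1-m)$ for (b). Let $U\subset X$ be the cofinite set on which $\psi$ lies in its generic orbit $G_0e$, and let $(h,e,f)$ be a triple as above. Put
$$N=\operatorname{ad}e,\qquad r=\tfrac c4B(h,h),\qquad s=\frac\zeta d-\frac h2 .$$
Since $\zeta$ is central in $\mathfrak g_0$, we have $P_s=P_{-h}$ in $G_0$.

**Step 1: the flag.** Let $W^k\subset\mathfrak g$ be the sum of the eigenspaces of $\operatorname{ad}h$ with eigenvalue at least $k$. Then
$$W^k=\sum_{p,q\ge0,\ p-q\ge k}\operatorname{im}N^p\cap\ker N^{q+1}. \tag{3}$$
Indeed, in an irreducible summand with basis $v,Nv,\dots,N^nv$, the vector $N^iv$ has weight $i-(n-i)$. It lies in $\operatorname{im}N^p\cap\ker N^{q+1}$ exactly when $i\ge p$ and $n-i\le q$.

Formula (3), with $\operatorname{ad}\psi$ in place of $N$, defines subbundles of $E(\mathfrak g)|_U$. Extend them by saturation to subbundles $\mathcal W^k\subset E(\mathfrak g)$. Over $U$ the fibres of this flag lie in the orbit $G_0W\cong G_0/P_{-h}$. That orbit is compact, so they lie in it over all of $X$. Thus $\mathcal W^k=E_\sigma(W^k)$ for a reduction $\sigma$ to $P_{-h}=P_s$. The relations
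$$\psi\in\mathcal W^2\otimes K,\qquad[\psi,\mathcal W^k]\subset\mathcal W^{k+2}\otimes K$$
hold over $U$, hence everywhere.

**Step 2: determinants.** Let $Q_k=\mathcal W^k/\mathcal W^{k+1}$, of rank $n_k=n_{-k}$. For $k>0$ the map
$$(\operatorname{ad}\psi)^k:Q_{-k}\longrightarrow Q_k\otimes K^k \tag{4}$$
is an isomorphism over $U$, by $\mathfrak{sl}_2$-theory. Its determinant is nonzero, so $\deg Q_{-k}-\deg Q_k\le(2g-2)kn_k$. Multiply by $k$, sum, and use (1):
$$\deg E(\sigma,-h)=\sum_{k>0}k(\deg Q_{-k}-\deg Q_k)\le(2g-2)\sum_{k>0}k^2n_k=(g-1)B(h,h). \tag{5}$$

**Step 3: semistability.** We check that $(\sigma,s)$ is a test. The component $\psi$ takes values in $\mathfrak g_d\cap W^2$, where $s$ has eigenvalues at most $0$.

The other component takes values in $\mathfrak g_j$, with $j=1-m$ in (a) and $j=1$ in (b). Let $0\ne x\in\mathfrak g_j$ have $h$-weight $-k$. Its $s$-eigenvalue is $j/d+k/2$, which is negative if $k\le0$. If $k>0$, then $0\ne N^kx\in\mathfrak g_{j+kd}$, so $|j+kd|\le m-1$.

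* In (a) this gives $k\le2m-2=-2j/d$.
* In (b) it gives $k\le2$ for $m=2$ and $k\le1$ for $m=3$, which is again $k\le-2j/d$.
* In (b) with $\varphi^-=0$ we have $h=0$, so $k>0$ does not occur.

Hence $\mathfrak g_j\subset\mathfrak g^s_{\le0}$, and $(\sigma,s)$ is a test. By (2), semistability and (5),
$$\lambda\Big(\frac\nu d-dr\Big)=c\,B(\lambda\zeta,s)\le c\deg E(\sigma,s)=\frac\tau d+\frac c2\deg E(\sigma,-h)\le\frac\tau d+(2g-2)r .$$
For $d=1$ this is (a). For $d=1-m$, multiplying by $d$ gives (b). ∎

**Remarks.**

1. One may rescale $B$ by a positive constant on each simple ideal. Apply Step 2 to each ideal and add the results with these weights.

2. Part (b) fails for $m=4$. Take the principal grading of $\mathfrak{sl}_4$, the line bundles $(L_0,\dots,L_3)=(K^{-1/2},K^{-3/2},K^{3/2},K^{1/2})$, and nonzero maps $L_i\to L_{i+1}\otimes K$ for all $i\in\mathbb Z/4$. Every test has $s=0$, so the pair is semistable. Here $r_-=1$, but $\tau=\sum_i(2i-3)\deg L_i=6(2g-2)$.

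## 3. The Cayley correspondence

From now on the stability parameter is $0$. A semistable pair is *polystable* if every test of degree $0$ is split by a holomorphic section $\xi$ of $E(\mathfrak h)$ with $[\xi,\varphi]=0$. Here "split" means that $\xi$ is real at each point and defines the filtration $\mathcal F$.

This is the usual definition by Levi reductions. Indeed, the real elements of $\mathfrak h$ defining the same filtration as $s$ form the affine space
$$s+(\mathfrak h\cap\mathfrak g^s_{<0})=\operatorname{Ad}(P_s)s\cong P_s/Z_H(s). \tag{6}$$
We test with all real $s$, even when $H$ is disconnected. In [GG] only $\pi_0(H)$-invariant $s$ are tested, so polystability here implies polystability there. As usual, the moduli spaces $\mathcal M$ corepresent the functors of semistable families, and their points are the isomorphism classes of polystable pairs (see [Sch]).

Assume that the grading is *JM-regular*: there is a triple $(h,e,f)$ with $h=2\zeta$. Then $[\mathfrak g_0,e]=\mathfrak g_1$, so $\Omega=G_0e$ is the open orbit in $\mathfrak g_1$. Let $S\subset G$ be the corresponding image of $\mathrm{SL}_2$. The stabiliser $C$ of $e$ in $G_0$ is the centraliser of $S$ in $G$, and is reductive. By $\mathfrak{sl}_2$-theory, $(\operatorname{ad}e)^{m-1}$ maps the $C$-module $\mathfrak g_{1-m}$ isomorphically onto a submodule $V\subset\mathfrak g_0$. A semistable pair is *maximal* if $\tau=-(2g-2)\nu$.

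> **Theorem 2.** For every JM-regular grading, the moduli space of maximal pairs is isomorphic to the moduli space of $K^m$-twisted $(C,V)$-pairs:
> $$\mathcal M^{\max}(G_0,\mathfrak g_1\oplus\mathfrak g_{1-m})\cong\mathcal M_{K^m}(C,V).$$

In [GG, Theorem 4.3] this map is shown to be an injective morphism. Surjectivity is proved there, through the Hitchin–Kobayashi correspondence, when $(C,V)$ is a Vinberg $\theta$-pair [GG, Proposition 4.4]. The general case is left open. For the opposite extremal locus of the quaternionic grading, see [BDL].

### 3.1. The map

**Lemma 3.** *A semistable pair is maximal if and only if $\varphi^+$ lies in $\Omega$ at every point.*

*Proof.* Let $h'$ belong to a triple for the generic value of $\varphi^+$. By (2),
$$\nu-r_+=cB(\zeta-h'/2,\zeta-h'/2),$$
which is positive unless $h'=2\zeta$. By Theorem 1(a), maximality therefore forces $h'=2\zeta$. If $\varphi^+$ lies in $\Omega$, we may also take $h'=2\zeta$.

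In either case $Q_{2j}=E(\mathfrak g_j)$, and maximality means equality in (5). This holds exactly when all the maps (4) are isomorphisms everywhere, which is true if $\varphi^+$ lies in $\Omega$ everywhere. Conversely, surjectivity of (4) for $k=2$ gives $[\mathfrak g_0,\varphi^+(x)]=\mathfrak g_1$, so the orbit of $\varphi^+(x)$ is open. ∎

The map is that of [BCGT, GG]. Fix $K^{1/2}$ and twist $E$ by it along the central cocharacter $t\mapsto t^h$. The resulting $G_0$-bundle $E'$ satisfies $E'(\mathfrak g_j)=E(\mathfrak g_j)\otimes K^j$. A field $\varphi^+$ with values in $\Omega=G_0/C$ is the same as a reduction $F$ of $E'$ to $C$. In frames of $F$ it is the constant $e$, and $\varphi^-$ becomes
$$\eta\in H^0(F(\mathfrak g_{1-m})\otimes K^m)\cong H^0(F(V)\otimes K^m).$$

The construction $(E,\varphi)\mapsto(F,\eta)$ is reversible, respects isomorphisms, and works in families. To prove Theorem 2 it remains to show that it preserves semistability and polystability in both directions.

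### 3.2. From $(E,\varphi)$ to $(F,\eta)$

Put $\mathcal A=F(\mathfrak g)=E'(\mathfrak g)$. For $H=C$, $G_0$ or $G$, an *$H$-filtration of type $s$* is a filtration $\mathcal F$ of $\mathcal A$ coming from a reduction of $F\times_CH$ to $P_s\subset H$. Every $C$-filtration is a $G_0$-filtration, and every $G_0$-filtration is a $G$-filtration. Since $\deg\mathcal A=0$, summation by parts turns (1) into
$$\deg\mathcal F=\sum_aa\deg\operatorname{gr}_a\mathcal F=-\int_{\mathbb R}\deg\mathcal F_a\,da. \tag{7}$$
Because $S$ commutes with $C$, it acts on $\mathcal A$. It permutes the $G$-filtrations, preserving type and degree, and it fixes every $C$-filtration.

A central twist does not change the set of parabolic reductions. So the tests for $(E,\varphi)$ are the $G_0$-filtrations for which $e$ and $\eta$ take values in $\mathcal F_0$. The tests for $(F,\eta)$ are the $C$-filtrations among these.

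**Lemma 4.** *Let $(\sigma,s)$ be a test for $(E,\varphi)$ and $\mathcal F$ the corresponding filtration of $\mathcal A$. Then $\deg E(\sigma,s)\ge\deg\mathcal F$, with equality if and only if $\mathcal F$ is $S$-invariant.*

*Proof.* The subbundle of $E(\mathfrak g)$ corresponding to $\mathcal F_a$ is $\bigoplus_j(\mathcal F_a\cap F(\mathfrak g_j))\otimes K^{-j}$. Writing $w_a=\operatorname{tr}(\operatorname{ad}h\mid\mathcal F_a)$, we get
$$\deg E(\sigma,s)=\deg\mathcal F+(g-1)\int_{\mathbb R}w_a\,da .$$
Each fibre of $\mathcal F_a$ is stable under $h$ and $e$. Its top exterior power is therefore a highest weight line for $\mathfrak{sl}_2$ in $\bigwedge\mathfrak g$, of weight $w_a$. Hence $w_a\ge0$, with equality exactly when the fibre is $S$-invariant. ∎

Every test for $(F,\eta)$ is thus a test for $(E,\varphi)$ of the same degree. Also, for a section $\xi$ of $E(\mathfrak g_0)=F(\mathfrak g_0)$,
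$$[\xi,\varphi]=0\iff\xi\in H^0(F(\mathfrak c))\ \text{ and }\ [\xi,\eta]=0. \tag{8}$$
So semistability and polystability pass from $(E,\varphi)$ to $(F,\eta)$. This already proves [GG, Theorem 4.3].

### 3.3. From $(F,\eta)$ to $(E,\varphi)$

Let $\mathcal B\subset\mathcal A$ be the subbundle generically spanned by the $(\operatorname{ad}e)^i\eta$ for $i\ge0$. It is $S$-invariant, because $\mathfrak g_{1-m}$ consists of lowest weight vectors. Call a $G$-filtration *admissible* if $\mathcal B\subset\mathcal F_0$.

Admissibility is preserved by $S$. Every test for $(E,\varphi)$ is admissible, since $\mathcal F_0$ is a bundle of subalgebras. Every admissible $C$-filtration is a test for $(F,\eta)$.

**Lemma 5.** *An $S$-invariant $G$-filtration is a $C$-filtration.*

*Proof.* Let $Y$ be the flag variety of filtrations of $\mathfrak g$ of the given type, and let $y\in Y^S$. The reductive group $S$ has a fixed point on the affine space (6) of real elements defining $y$. So $y$ is defined by a real element $s'\in\mathfrak c$.

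By complete reducibility, $\mathfrak c=\mathfrak g^S$ maps onto $(T_yY)^S=T_y(Y^S)$. Thus all $C$-orbits in $Y^S$ are open, and hence closed. As $X$ is connected, a section of $F\times_CY^S$ stays in one orbit $Cy=C/P_{s'}$. ∎

The next lemma is the Harder–Narasimhan principle in the convex form used by Kempf [Ke] and Cornut [Co]. We include a proof.

**Lemma 6.** *If some admissible $G$-filtration has negative degree, then so does some $S$-invariant admissible $G$-filtration.*

*Proof.* For $\mathcal F$ of type $s$, put $\Phi(\mathcal F)=\deg\mathcal F+B(s,s)$. If $\deg\mathcal F<0$, replacing $s$ by a small positive multiple makes $\Phi$ negative. It therefore suffices to show that $\Phi$ has a unique minimiser among admissible filtrations.

*Existence.* Choose all types in the real span $\mathfrak a$ of the coroots of a Cartan subalgebra. The eigenvalues of $\operatorname{ad}s$ are linear functions of $s\in\mathfrak a$. The equalities and inequalities among them cut $\mathfrak a$ into finitely many cones.

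Given an admissible filtration with type in a cone $\Sigma$, keep its reduction and let $s$ vary in $\overline\Sigma$. Both $P_s$ and $\mathfrak g^s_{\le0}$ can only grow, so we obtain admissible filtrations. By (7), their degrees are
$$-\sum_i\big(a_{i+1}(s)-a_i(s)\big)\delta_i .$$
Here $a_1<a_2<\cdots$ are the eigenvalue functions on $\Sigma$, and the $\delta_i$ are the degrees of the members of the original flag.

Degrees of subbundles of $\mathcal A$ are integers bounded above. So a minimising sequence has a subsequence along which $\Sigma$ is constant and every $\delta_i$ is non-increasing. By the displayed formula, the first reduction of this subsequence already gives the infimum of $\Phi$ as $s$ varies in $\overline\Sigma$. On this closed cone $\Phi$ is a linear function plus a positive definite quadratic form, so the infimum is attained.

*Uniqueness.* Let $\mathcal F$ and $\mathcal F'$ be minimisers. By the Bruhat decomposition, pairs of filtrations of $\mathfrak g$ of given types form finitely many $G$-orbits, and each orbit contains a pair defined by elements $s,s'\in\mathfrak a$. Choose $s,s'$ for the orbit in which $(\mathcal F,\mathcal F')$ lies generically.

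Let $\mathcal H_t$ be the saturation of $\sum_a\mathcal F_a\cap\mathcal F'_{t-a}$. This filtration has type $s+s'$ generically, hence everywhere, by compactness as in Step 1. It is admissible because $\mathcal H_0\supset\mathcal F_0\cap\mathcal F'_0$.

Let $I_a(t)$ be the image of $\mathcal F_a\cap\mathcal F'_t$ in $\operatorname{gr}_a\mathcal F$, and put $u_a(t)=\deg I_a(t)$. The image of $\mathcal F_a\cap\mathcal H_t$ in $\operatorname{gr}_a\mathcal F$ contains $I_a(t-a)$. The two sheaves have the same rank, as one sees from the common eigenspaces of $s$ and $s'$. Hence
$$\deg\mathcal F'_t=\sum_au_a(t),\qquad\deg\mathcal H_t\ge\sum_au_a(t-a).$$
The function $u_a(t)$ equals $0$ for $t\ll0$ and $\deg\operatorname{gr}_a\mathcal F$ for $t\gg0$. So (7) gives
$$\deg\mathcal H-\deg\mathcal F'\le\sum_a\int_{\mathbb R}\big(u_a(t)-u_a(t-a)\big)\,dt=\sum_aa\deg\operatorname{gr}_a\mathcal F=\deg\mathcal F .$$
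The admissible filtration $(\mathcal H_{2t})_t$, of type $(s+s')/2$, therefore satisfies
$$\Phi\le\min\Phi-\tfrac14B(s-s',s-s').$$
Thus $s=s'$, so $\mathcal F=\mathcal F'$ generically and hence everywhere. ∎

*End of the proof of Theorem 2.* Let $(F,\eta)$ be semistable. By Lemmas 5 and 6, every admissible $G$-filtration has non-negative degree. By Lemma 4, every test for $(E,\varphi)$ satisfies
$$\deg E(\sigma,s)\ge\deg\mathcal F\ge0 .$$
So $(E,\varphi)$ is semistable, and it is maximal by Lemma 3.

If $\deg E(\sigma,s)=0$, both inequalities are equalities. By Lemmas 4 and 5, $\mathcal F$ is then a test for $(F,\eta)$ of degree $0$. If $(F,\eta)$ is polystable, this test is split by a section of $F(\mathfrak c)$ commuting with $\eta$. By (8), that section commutes with $\varphi$. Hence $(E,\varphi)$ is polystable. ∎
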